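\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Bimeromorphic automorphism groups]
{Bimeromorphic automorphism groups of non-projective symplectic varieties
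and of K\"ahler manifolds of algebraic dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oguiso proved that the bimeromorphic automorphism group of a non-projective
hyperk\"ahler manifold is almost abelian of rank at most $\max(\rho-1,1)$.
We compute the rank, extend the theorem to singular symplectic varieties, and
show that the bound $\rho-1$ is attained in every deformation class of
hyperk\"ahler manifolds with $b_2\ge 5$. We then drop the symplectic form, and
treat all compact K\"ahler manifolds of algebraic dimension zero whose rational
quotient has a good minimal model.
\end{abstract}

\maketitle

\section{Introduction - Oguiso's theorem and the statement of results}

A K3 surface without a single curve can still have an automorphism of infinite
order, as McMullen discovered in [Mc]. Starting from this example, Oguiso [Og]
showed that the group $\Bir(M)$ of bimeromorphic automorphisms of a
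non-projective hyperk\"ahler manifold $M$ is always close to a free abelian
group. In this note we replace his estimate of its rank by a formula. We also
extend his theorem to singular varieties and to K\"ahler manifolds with no
symplectic form. The main results are Theorems (\ref{main}), (\ref{smooth})
and (\ref{azero}).
\par\vskip 1pc

Write $G\approx G'$ if two groups are joined by a chain of homomorphisms, in
either direction, with finite kernels and images of finite index. A group is
\emph{almost abelian of rank $r$} if it is $\approx\Z^r$ (see Section 9).

We denote by $NS(M)$ the space of rational $(1,1)$-classes and by $\rho(M)$ its
dimension. If $M$ is not projective, the Beauville-Bogomolov-Fujiki form
(BF-form) on $NS(M)$ is either negative definite, or negative semi-definite with
one-dimensional kernel. These two cases are called \emph{elliptic} and
\emph{parabolic}.

\begin{theorem}\label{oguiso} {\rm [Og, Theorem 1.5]}
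Let $M$ be a non-projective hyperk\"ahler manifold. Then $\Bir(M)$ is almost
abelian. In the elliptic case its rank is at most $1$, and is $0$ when
$b_2(M)-\rho(M)$ is odd. In the parabolic case its rank is at most $\rho(M)-1$,
and equality holds for some K3 surface with $\rho=19$.
\end{theorem}

\begin{question}
What is the rank for a given $M$? Is the parabolic bound optimal in dimension
greater than $2$? How much of the theorem depends on $M$ being smooth, or
symplectic?
\end{question}

\begin{definition}
A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $M$
with rational singularities such that $H^1(M,\mathcal O_M)=0$ and
$H^0(M_{\reg},\Omega^2)$ is spanned by a symplectic form $\sigma$. It is
\emph{$\Q$-factorial} if every reflexive sheaf of rank one has an invertible
reflexive power.
\end{definition}

The BF-form, and the two cases above, make sense for these varieties [BL]. The
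relative minimal model program, applied to a resolution, gives each of them a
crepant projective modification which is $\Q$-factorial and terminal
([DHP, Theorem 1.4]; see also [HLX]). This does not change $\Bir(M)$, so we state
the result for such a model.

Let $T(M)$ be the smallest subspace of $H^2(M,\Q)$ whose complexification
contains $H^{2,0}(M)$. Its Hodge endomorphisms form a number field $E(M)$. Let
$\delta(M)$ be the dimension of the subspace of $NS(M)$ spanned by the classes of
prime divisors.

\begin{theorem}\label{main}
Let $M$ be a non-projective primitive symplectic variety with $\Q$-factorial
terminal singularities, for instance a non-projective hyperk\"ahler manifold.
Then $\Bir(M)$ is almost abelian, and its rank $r$ is as follows.
\begin{enumerate}
\item In the elliptic case $r\le1$, and $\Bir(M)$ has a finite normal subgroup
with quotient $\Z^r$. If $E(M)$ is totally real, then $r=0$. Otherwise $r=1$,
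provided that $M$ is a hyperk\"ahler manifold or $b_2(M)\ne4$.
\item In the parabolic case
$$r=\rho(M)-\max(\delta(M),1).$$
\end{enumerate}
\end{theorem}

For manifolds we also determine the rank of the biregular group and settle the
question of optimality. Let $\gamma(M)$ be the dimension of the subspace of
$H_2(M,\Q)$ spanned by the classes of curves.

\begin{theorem}\label{smooth}
\begin{enumerate}
\item Let $M$ be a non-projective hyperk\"ahler manifold. In the elliptic case
$\Aut(M)$ has finite index in $\Bir(M)$. In the parabolic case it has rank
$\rho(M)-\max(\gamma(M),1)$.
\item Fix a deformation class of hyperk\"ahler manifolds with $b_2\ge5$ and an
integer $\rho$ with $1\le\rho\le b_2-3$. The class contains a parabolic $M$ with
$\rho(M)=\rho$ for which $\Aut(M)$ and $\Bir(M)$ both have rank $\rho-1$.
\end{enumerate}
\end{theorem}

No other Picard number is possible in the parabolic case. Hence:

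\begin{corollary}
In a deformation class of hyperk\"ahler manifolds with $b_2\ge5$, the ranks of
$\Bir(M)$ for non-projective $M$ are exactly $0,1,\dots,b_2-4$.
\end{corollary}

The maximum is $19$, $3$, $4$, $20$ for the types K3$^{[m]}$, Kum$_m$ ($m\ge2$),
OG6, OG10 respectively.

Let us compare this with earlier work. Bayer-Fluckiger, van Geemen and Sch\"utt
[BGS] determined the possible fields $E(M)$ of elliptic hyperk\"ahler manifolds.
They showed that $\Bir(M)$ is finite if $E(M)$ is totally real, and proved the
converse for K3 surfaces. The Salem numbers which occur are studied further in
[BMS]. Matsushita [Mat], working with hyperbolic N\'eron-Severi lattices, computed
the rank of the stabilizer in $\Aut(M)$ of a nef isotropic class, and made that
rank large by deformation. The parabolic assertions of Theorem (\ref{smooth}) are
non-projective counterparts of his results. Their proofs use the same ideas, as
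well as those of Amerik and Verbitsky [AV3]. Theorem (\ref{main}) is proved
differently, with no description of the K\"ahler or movable cone.
\par\vskip 1pc

Next we drop the symplectic form. Let $X$ be a compact K\"ahler manifold with
$a(X)=0$, that is, with only constant meromorphic functions. Let
$X\dashrightarrow R$ be its rational quotient, or MRC fibration [Ca1]. It is
preserved by $\Bir(X)$, and $R=X$ if $X$ is not uniruled. Put
$$L:=\operatorname{Ker}(\Bir(X)\longrightarrow\Bir(R)).$$
A \emph{good minimal model} of $R$ is a compact K\"ahler variety, bimeromorphic to
$R$, with terminal singularities and semi-ample canonical sheaf. An
\emph{irregular cover} of $X$ is a compact K\"ahler manifold which has a non-zero
holomorphic $1$-form and maps generically finitely onto $X$. We define $T(X)$ in
the same way as $T(M)$.

\begin{theorem}\label{azero}
Let $X$ be a compact K\"ahler manifold with $a(X)=0$.
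\begin{enumerate}
\item $L$ is a linear algebraic group. It acts algebraically on the fibres of a
bimeromorphic model of $X\dashrightarrow R$.
\end{enumerate}
Assume now that $R$ has a good minimal model.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\Bir(R)\approx(B\rtimes\mathfrak o^\times)\times\Z^r$, where $B$ is a
compact complex torus and $\mathfrak o$ is an order in a finite-dimensional
$\Q$-algebra.
\item If $X$ has no irregular cover, then $\Bir(X)/L$ is almost abelian of finite
rank. More precisely, put $h=h^{2,0}(X)$. There are varieties $M_1,\dots,M_h$ as
in Theorem (\ref{main}), with $\sum\dim M_i\le\dim X$, such that
$$T(X)\simeq\bigoplus_{i=1}^hT(M_i),\qquad
\rank\,(\Bir(X)/L)\le\sum_{i=1}^h\rank\Bir(M_i).$$
\item If in addition $T(X)$ contains no non-zero $(1,1)$-class, then
$$\rank\,(\Bir(X)/L)\le h^{2,0}(X)\le\lfloor\dim X/2\rfloor .$$
In this case the rank inequality in (3) is an equality for non-uniruled $X$. The
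rank $\lfloor n/2\rfloor$ occurs in every dimension $n\ge2$.
\end{enumerate}
\end{theorem}

The group $L$ and the condition on covers cannot be omitted
(Example (\ref{needed})). Decompositions of manifolds of algebraic dimension zero
into tori and symplectic pieces are studied by Campana [Ca2]. Bandman and Zarhin
[BZ] studied $\Bir(X)$ for certain $\PP^1$-bundles over such manifolds.

\begin{remark}
Here are the limits of what we prove.

(a) A good minimal model of $R$ is known to exist if $\dim R\le3$ ([HP], [CHP]),
and it obviously exists if $c_1(X)=0$. In general $K_R$ is pseudo-effective [Ou].
Abundance and good minimal models for K\"ahler spaces of any dimension are the
subject of the recent preprints [OA2], [OA3], [HL]. We keep their existence as a
hypothesis, so that none of our proofs depends on these preprints.

(b) The extra condition in (4) says that all the $M_i$ are elliptic. Since
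$a(M_i)=0$, it is automatic when the $M_i$ are hyperk\"ahler manifolds
(Remark (\ref{syz})). We do not prove this for singular $M_i$.

(c) We do not decide whether $r=1$ in the case excluded from Theorem
(\ref{main})(1). Nor do we determine the image of $\Bir(X)$ in $\Bir(R)$ when $X$
is uniruled.
\end{remark}

Section 2 sets up the action of $\Bir(M)$ on cohomology, and Section 3 constructs
bimeromorphic maps from Hodge isometries. Theorems (\ref{main}) and
(\ref{smooth})(1) are proved in Sections 4 and 5, and Theorem (\ref{smooth})(2) in
Section 6. Sections 7 and 8 prove Theorem (\ref{azero}). Section 9 is a short
appendix on groups.

\section{Primitive symplectic varieties and their bimeromorphic maps}

In Sections 2--5, $M$ is as in Theorem (\ref{main}) and has dimension $d=2m$. We
put $H:=H^2(M,\Q)$.

{\bf 1.} We use the following facts from [BL]. For a resolution $\pi:Y\to M$, the
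map $\pi^*$ embeds $H$ in $H^2(Y,\Q)$ as a Hodge substructure, and
$H^{2,0}=H^{2,0}(Y)=\C\sigma$. The BF-form $(\ ,\ )$ on $H$ is rational, is
compatible with the Hodge structure, and has signature $(3,b_2-3)$. It is positive
definite on the plane spanned by $\operatorname{Re}\sigma$ and
$\operatorname{Im}\sigma$. For some constants $c,c'>0$,
$$\int_Mx^{2m}=c'(x,x)^m\quad(x\in H),\qquad
(x,y)=c\int_Mxy(\sigma\bar\sigma)^{m-1}\quad(x,y\in H^{1,1}).$$
The \emph{positive cone} $\mathcal C$ is the component of
$\{x\in H^{1,1}_\R\mid(x,x)>0\}$ which contains the K\"ahler classes. Since $M$ is
not projective, $NS(M)$ has no class of positive square [BL, Theorem 1.2]. By the
definition of $T(M)$, we have $T(M)^\perp=NS(M)$.

A Hodge endomorphism of $T(M)$ which kills $\sigma$ is zero, by the minimality of
$T(M)$. So the action on $\sigma$ embeds $E(M)$ in $\C$, and $E(M)$ is a field.
In particular:
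\begin{equation*}\tag{$*$}
\text{a Hodge endomorphism of $T(M)$ with eigenvalue $1$ is the identity.}
\end{equation*}

{\bf 2.} The next lemma is the analogue of a standard fact about $\Q$-factorial
projective varieties (cf.\ [BL, Section 2]).

\begin{lemma}\label{split}
Let $\pi:Y\to M$ be a projective resolution, with exceptional prime divisors
$E_i$. Then $H^2(Y,\Q)=\pi^*H\oplus\bigoplus_i\Q[E_i]$.
\end{lemma}

\begin{proof}
The sum is direct by the negativity lemma. Take dual bases $(e_k)$, $(e^k)$ of $H$
and put $\theta:=\sum\pi^*e_k\,\pi^*e^k$. This is a rational class of type
$(2,2)$, so the pairing $\int_Yxy\,\theta^{m-1}$ on $H^2(Y,\Q)$ is compatible with
the Hodge structure. Polarizing the relation $\int x^{2m}=c'(x,x)^m$ shows that on
$\pi^*H$ this pairing is a positive multiple of the BF-form. The orthogonal space
of $\pi^*H$ is therefore a complementary Hodge substructure. It has no
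$(2,0)$-part, so it is spanned by classes of line bundles $\mathcal L$.

For some $k>0$, the $k$-th reflexive power of $\pi_*\mathcal L$ is a line bundle.
Its pull-back differs from $\mathcal L^k$ by an exceptional divisor. This proves
the lemma.
\end{proof}

In particular $H$ injects into $H^2(M_{\reg},\Q)$. Let $\Div\subset NS(M)$ be the
span of the classes of prime divisors, so that $\delta(M)=\dim\Div$.

{\bf 3.} Let $g\in\Bir(M)$. Choose a projective resolution $p:W\to M$ such that
$p':=g\circ p$ is holomorphic. We have $p'^*\sigma=\chi(g)p^*\sigma$ for a constant
$\chi(g)$, and integrating $(\sigma\bar\sigma)^m$ gives $|\chi(g)|=1$. As $M$ is
terminal, the prime divisors on which $p^*\sigma^m$ vanishes are exactly the
$p$-exceptional ones. They are also exactly the $p'$-exceptional ones. So $g$ is an
isomorphism between open subsets of $M_{\reg}$ whose complements have codimension
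at least $2$.

Using Lemma (\ref{split}), define $g^*:H\to H$ by
$$p'^*x=p^*(g^*x)+e(x),$$
where $e(x)$ is a combination of exceptional divisors. Removing an analytic subset
of codimension at least $2$ from a manifold does not change $H^2$. Thus $g^*$ is
the restriction of the ordinary pull-back on $H^2(M_{\reg},\Q)$. It follows that
$g^*$ is compatible with composition and permutes the classes of prime divisors.
It also preserves the lattice $\Lambda\subset H$ of classes which are integral on
$M_{\reg}$.

\begin{lemma}\label{isom}
The map $g^*$ is a Hodge isometry and preserves $\mathcal C$. If $D$ is a prime
divisor and $\alpha$ is a K\"ahler class, then $(D,\alpha)\ge0$.
\end{lemma}

\begin{proof}
By construction $g^*$ preserves the Hodge decomposition. Put
$I(x,y):=c\int_Wxy(\sigma\bar\sigma)^{m-1}$. By the projection formula, exceptional
divisors are $I$-orthogonal to both $p^*H$ and $p'^*H$. Hence for $x,y\in H^{1,1}$,
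$$(x,y)=I(p'^*x,p'^*y)=I(p^*g^*x,p'^*y)=(g^*x,g^*y).$$
Together with $|\chi(g)|=1$, this shows that $g^*$ is an isometry. In the same way
$(g^*\alpha,\alpha)=I(p'^*\alpha,p^*\alpha)$ and $(D,\alpha)=I(\tilde D,p^*\alpha)$,
where $\tilde D$ is the strict transform of $D$. Both are integrals of
non-negative forms.
\end{proof}

{\bf 4.} We shall twice need to bound the volume of a graph. Let
$f:(Y,\omega)\dashrightarrow(Y',\omega')$ be a bimeromorphic map of compact
K\"ahler manifolds of dimension $d$, with graph $\Gamma$. Put
$d_k:=\int_\Gamma\omega^{d-k}\omega'^k$. The Khovanskii-Teissier inequalities, on a
resolution of $\Gamma$, give $d_k\le d_0(d_1/d_0)^k$. Therefore
\begin{equation*}\tag{$**$}
\int_\Gamma(\omega+\omega')^d\le d_0\,(1+d_1/d_0)^d .
\end{equation*}

The next result is due to Huybrechts [Hu1] for manifolds. For biregular maps of
singular varieties it is in [DO].

\begin{proposition}\label{kernel}
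Only finitely many $g\in\Bir(M)$ act trivially on $H$.
\end{proposition}

\begin{proof}
Fix a projective resolution $\pi:Y\to M$ and a K\"ahler form $\omega$ on $Y$ of
class $\pi^*\alpha-[E]$, where $\alpha$ is K\"ahler and $E$ is an effective
exceptional $\Q$-divisor. Suppose $g^*=id$, and choose $W$ above so that $p$ and
$p'$ factor through $Y$. The class $e(\alpha)$ has non-negative degree on the
curves contracted by $p$, so $-e(\alpha)$ is effective by the negativity lemma.
For the map $Y\dashrightarrow Y$ induced by $g$ we get
$d_1\le\int_Y\omega^{d-1}\pi^*\alpha$. By $(**)$ the graphs of these maps have
bounded volume. So they lie in finitely many irreducible components of the cycle
space of $Y\times Y$ [Fu1].

Suppose there are infinitely many. Then there is a non-constant holomorphic disc
$\Delta$ of cycles through one of the graphs. Nearby cycles are reduced,
irreducible and of degree one over both factors. We obtain a meromorphic map
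$\Delta\times M\dashrightarrow M$, $(t,x)\mapsto g_t(x)$, with $g_t\in\Bir(M)$. For
general $t$, its indeterminacy locus meets $\{t\}\times M$ in codimension at least
$2$. Since $g_t$ is an isomorphism in codimension one, $\partial g_t/\partial t$ then
gives a non-zero holomorphic vector field on $M_{\reg}$. Its contraction with
$\sigma$ is a non-zero $1$-form, which extends to $Y$ by [KS]. This contradicts
$H^1(Y,\mathcal O_Y)=0$.
\end{proof}

\section{Bimeromorphic maps attached to Hodge isometries}

The result of this section is Proposition (\ref{realize}). Let $\mathfrak M$ be
the connected component containing $(M,id)$ of the moduli space of varieties
marked by $H^2(M,\Z)/\mathrm{torsion}$. Its charts are the bases of locally trivial
Kuranishi families. Let $\Mon$ be the group of isometries of this lattice which
preserve $\mathfrak M$.

\begin{theorem}\label{torelli}
\begin{enumerate}
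\item {\rm ([Ve], [BL, Theorem 1.1])} Assume that $M$ is a hyperk\"ahler manifold
or that $b_2(M)\ge5$. Then $\Mon$ has finite index in the isometry group of the
lattice. The period map of $\mathfrak M$ is a local isomorphism, and is injective
over very general periods.
\item {\rm ([Mar, Theorem 1.3], [Hu2], [Bo])} Let $M$ be a hyperk\"ahler manifold.
A Hodge isometry in $\Mon$ which sends some K\"ahler class to a K\"ahler class is
induced by an automorphism. A class in $\mathcal C$ is K\"ahler if and only if it is
positive on every curve.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{realize}
Assume that $M$ is a hyperk\"ahler manifold or that $b_2(M)\ge5$. For every Hodge
isometry $\varphi\in\Mon$ there is $f\in\Bir(M)$ such that
$$(f^*-\varphi)(H)\subset\Div .$$
\end{proposition}

\begin{proof}
We pass to a limit of graphs, following Burns and Rapoport, Huybrechts
[Hu1, Section 4], and Bakker and Lehn [BL, Section 6].

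Let $\mathcal M\to S$ be the locally trivial Kuranishi family of $M=M_0$. Identify
$S$ with an open subset of the period domain, and each $H^2(M_t,\Q)$ with $H$. For
$t$ near $0$ put $t':=\varphi^{-1}(t)$. The points $(M_t,id)$ and $(M_{t'},\varphi)$
of $\mathfrak M$ have the same period. So for very general $t$ there is an
isomorphism $f_t:M_t\to M_{t'}$ with $f_t^*=\varphi$.

By [BL, Section 4] there is a simultaneous resolution $\pi:\mathcal Y\to\mathcal M$,
obtained by blowing up centres which are smooth over $S$. Put $Y:=Y_0$. Choose a
K\"ahler class on $Y$ of the form $\pi^*\alpha-[E_0]$, where $(E_t)$ is a family of
effective exceptional $\Q$-divisors. Let $\alpha_t$ be the $(1,1)$-part of $\alpha$
on $M_t$. By the Kodaira-Spencer stability theorem, the classes
$\pi^*\alpha_t-[E_t]$ are represented, for small $t$, by a continuous family of
K\"ahler forms $\omega_t$.

Let $\Gamma_t\subset Y_t\times Y_{t'}$ be the graph of the bimeromorphic map induced
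by $f_t$. Since $E_{t'}$ is effective, this map satisfies
$$d_1\le\int_{Y_t}\omega_t^{d-1}\,\pi^*\varphi(\alpha_{t'}).$$
By $(**)$ the volume of $\Gamma_t$ is bounded as $t\to0$. By Bishop's theorem, a
sequence of the $\Gamma_t$ converges to an effective $d$-cycle $\Gamma$ on
$Y\times Y$. The homology classes converge too. So $\Gamma$ has degree one over both
factors, and $\Gamma^*\pi^*x=\pi^*\varphi(x)$ for $x\in H$.

Exactly one component of $\Gamma$ dominates the first factor. It has multiplicity
one and is the graph of a meromorphic map $f:Y\dashrightarrow Y$. Let $Z$ be any
other component. For $y\in H^2(Y,\C)$, the Poincar\'e dual of $Z^*y$ comes from
$H_{2d-2}(\mathrm{pr}_1(Z),\C)$. Thus $Z^*y$ is zero or a multiple of the class of a
divisor. Consequently $\pi^*\varphi(x)-f^*\pi^*x$ is a combination of classes of
divisors of $Y$, for every $x\in H_\C$.

For $x=\sigma$ this difference has type $(2,0)$, so it vanishes. Hence $f^*\sigma$
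is a non-zero multiple of $\sigma$, and $f$ is dominant. As $\Gamma$ has degree one
over the second factor, $f$ is bimeromorphic. Projecting to $H$ by Lemma
(\ref{split}) gives the assertion.
\end{proof}

\section{The rank in the case of an elliptic N\'eron-Severi lattice}

In this section we prove Theorem (\ref{main})(1) and the elliptic part of Theorem
(\ref{smooth})(1). Put $T:=T(M)$ and $E:=E(M)\subset\C$. Here $H=NS(M)\oplus T$, and
$T$ has exactly three positive directions. The adjoint of $e\in E$ is a Hodge
endomorphism, and pairing $\sigma$ with $\bar\sigma$ shows that it is the complex
conjugate $\bar e$. Let $U$ be the group of units $u$ of the ring of integers of $E$
such that $u\bar u=1$.

The signature count in the next lemma is that of [BGS].

\begin{lemma}\label{units}
If $E$ is totally real, then $U=\{\pm1\}$. Otherwise $U$ has rank one and
$\dim T\ge4$.
\end{lemma}

\begin{proof}
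The first assertion is clear. Put $E_0:=E\cap\R$ and $l:=\dim_{E_0}T$. We have an
orthogonal decomposition $T_\R=\bigoplus T_\tau$ over the infinite places $\tau$ of
$E_0$. The plane $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ lies
in $T_{\tau_0}$, where $\tau_0$ is the given real place. So $l\ge2$, and the other
summands together have at most one positive direction. A complex place would give
a summand of signature $(l,l)$. Hence $E_0$ is totally real.

Suppose $E\ne E_0$. If $\tau$ becomes complex in $E$, as $\tau_0$ does, then $T_\tau$
is a hermitian space and has an even number of positive directions. If $\tau$
splits in $E$, then $T_\tau$ has signature $(l/2,l/2)$. Since $T$ has three positive
directions, exactly one place splits. In particular $\dim T\ge2l\ge4$. By
Dirichlet's theorem the unit rank of $E$ exceeds that of $E_0$ by one. The norm map
between the two unit groups has finite cokernel and has kernel $U$.
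\end{proof}

\begin{lemma}\label{ellbound}
The character $\chi:\Bir(M)\to\C^\times$ has finite kernel. Its image is a
torsion-free subgroup of $U$.
\end{lemma}

\begin{proof}
We argue as in [Og, Section 2]. The map $g^*|T$ is the element $\chi(g)$ of $E$. It
is an isometry and preserves a lattice, so it lies in $U$. Since $NS(M)$ is
definite, $\Bir(M)$ acts on it through a finite group. So $\operatorname{Ker}\chi$ is
finite by Proposition (\ref{kernel}).

If $\chi(g)$ has finite order, then so does $g$. By averaging, $g^*$ fixes a vector
of $\mathcal C$. The projection of this vector to $T_\R$ is non-zero, so $\chi(g)=1$
by $(*)$.
\end{proof}

The two lemmas give all of Theorem (\ref{main})(1) except the last assertion. For
that, assume that $E$ is not totally real, and that $M$ is a hyperk\"ahler manifold
or $b_2(M)\ne4$. Since $b_2(M)\ge\dim T\ge4$, Proposition (\ref{realize}) applies.

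Take $u\in U$ of infinite order. The Hodge isometry $id\oplus u$ of $NS(M)\oplus T$
preserves some lattice. So a power $\varphi=id\oplus u^k$, $k>0$, lies in $\Mon$ and
preserves $\mathcal C$. Let $f$ be given by Proposition (\ref{realize}). As $\Div$ is
of type $(1,1)$, we have $\chi(f)=u^k$. Thus $r=1$.

If $M$ is a hyperk\"ahler manifold, the classes of curves lie in $NS(M)$ under the
identification $H_2(M,\Q)\simeq H$ given by the BF-form. So $\varphi$ fixes them. By
Theorem (\ref{torelli})(2), $\varphi$ preserves the K\"ahler cone and is induced by
an automorphism. Hence $\Aut(M)$ is infinite whenever $\Bir(M)$ is, and it has
finite index. \qed

\section{The rank in the case of a parabolic N\'eron-Severi lattice}

In this section we prove Theorem (\ref{main})(2) and the parabolic part of Theorem
(\ref{smooth})(1). Put $N:=NS(M)$, $T:=T(M)$ and $\rho:=\rho(M)$. We have
$N\cap T=\Q v$, where $v$ is a primitive vector of $\Lambda$ on the boundary of
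$\mathcal C$, and $N+T=v^\perp$. The space $T_\R$ contains $v$ and a positive plane,
so $\rho\le b_2-3$.

For $a\in v^\perp/\Q v$ let $t_a$ be the Eichler transvection
$$t_a(x)=x+(x,v)a-(x,a)v-\tfrac12(a,a)(x,v)v .$$
The map $a\mapsto t_a$ is an isomorphism onto the group of isometries of $H$ which
fix $v$ and act trivially on $v^\perp/\Q v$. The transvection $t_a$ is trivial on $T$
if and only if $a\in\overline N:=N/\Q v$. It is then a Hodge isometry, and it
preserves $\mathcal C$. The space $\overline N$ is negative definite.

\begin{claim}\label{parT}
$\Bir(M)$ acts trivially on $T$. There are a subgroup $G$ of finite index and a
homomorphism $a:G\to\overline N$, with finite kernel and finitely generated image,
such that $g^*=t_{a(g)}$.
\end{claim}

\begin{proof}
Each $g^*$ preserves $\Q v$, $\Lambda$ and $\mathcal C$. So it fixes $v$, and it is
trivial on $T$ by $(*)$. Let $G$ be the kernel of the action on $\overline N$. It has
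finite index, because $\overline N$ is definite. It acts trivially on $v^\perp/\Q v$,
which defines $a(g)$. The kernel of $a$ is finite by Proposition (\ref{kernel}).
Finally, fix $w\in\Lambda$ with $(w,v)\ne0$. Then $(w,v)a(g)\equiv g^*w-w$ modulo
$\Q v$, and $g^*w-w\in\Lambda$.
\end{proof}

So $\Bir(M)$ is almost abelian of some rank $r\le\rho-1$, as in [Og]. If $\rho=1$,
both formulas to be proved give rank $0$ and we are done. From now on $\rho\ge2$.
Then $b_2\ge5$, and Proposition (\ref{realize}) applies. Moreover each
$a\in\overline N$ has a positive multiple $ka$ with $t_{ka}\in\Mon$. Put
$V:=\Div+\Q v$.

\begin{claim}\label{upper}
$r\le\rho-\dim V$.
\end{claim}

\begin{proof}
Let $g\in G$, let $D$ be a prime divisor, and let $\alpha$ be a K\"ahler class. For
every $k\in\Z$, the class $(g^k)^*D=D-k(D,a(g))v$ is that of a prime divisor. By
Lemma (\ref{isom}),
$$(D,\alpha)-k(D,a(g))(v,\alpha)\ge0\qquad(k\in\Z).$$
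Since $(v,\alpha)>0$, this forces $(D,a(g))=0$. Thus $a(G)$ lies in the orthogonal
complement of $V/\Q v$ in $\overline N$, which has dimension $\rho-\dim V$.
\end{proof}

\begin{claim}
$r\ge\rho-\dim V$.
\end{claim}

\begin{proof}
Choose $a_1,\dots,a_s\in N$ which give a basis of $N/V$ and satisfy $t_{a_i}\in\Mon$.
Let $f_i\in\Bir(M)$ be attached to $t_{a_i}$ by Proposition (\ref{realize}). The
group $\Bir(M)$ acts on $H/V$, and there $f_i^*$ is the map $x\mapsto x+(x,v)a_i$.
These $s$ maps generate a group isomorphic to $\Z^s$. Hence $r\ge s$.
\end{proof}

The next claim finishes the proof of Theorem (\ref{main})(2).

\begin{claim}
If $\Div\ne0$, then $v\in\Div$. Hence $\dim V=\max(\delta(M),1)$.
\end{claim}

\begin{proof}
Otherwise there is $a\in\Div$ with $(a,a)<0$ and $t_a\in\Mon$. Let $f$ be attached to
$t_a$. Both $f^*a$ and $f^*a-t_a(a)$ lie in $\Div$. So $t_a(a)=a-(a,a)v$ lies in
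$\Div$, and then $v\in\Div$, a contradiction.
\end{proof}

Now let $M$ be a hyperk\"ahler manifold, and let $\Cur\subset N$ be the span of the
classes of curves. Automorphisms permute curves. So the proof of Claim
(\ref{upper}) shows that $a(g)$ is orthogonal to $\Cur$ for $g\in G\cap\Aut(M)$.
Conversely, suppose that $a\in\overline N$ is orthogonal to $\Cur$ and that
$t_a\in\Mon$. Then $t_a$ fixes the class of every curve, and it is induced by an
automorphism by Theorem (\ref{torelli})(2). Therefore
$$\rank\Aut(M)=\rho-\dim(\Cur+\Q v).$$
The following claim completes the proof of Theorem (\ref{smooth})(1).

\begin{claim}
If $\Cur\ne0$, then $v\in\Cur$.
\end{claim}

\begin{proof}
Otherwise there is $a\in\Cur$ with $(a,a)<0$ and $t_a\in\Mon$. Choose a K\"ahler class
$\alpha$ such that $\alpha+a$ is also K\"ahler. Since $v\notin\Cur$, there is
$y\in H^{1,1}_\R$ orthogonal to $\Cur$ with $(\alpha+y,v)=1$. For large $\lambda$, the
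class $x:=\alpha+y+\lambda v$ lies in $\mathcal C$. For every curve $C$,
$$(x,C)=(\alpha,C)>0,\qquad(t_a(x),C)=(\alpha+a,C)>0 .$$
So $x$ and $t_a(x)$ are K\"ahler, and $t_a$ is induced by an automorphism. Then $a$ is
orthogonal to $\Cur$, which contradicts $(a,a)<0$.
\end{proof}

\begin{remark}\label{syz}
On a hyperk\"ahler manifold, $v$ is nef by Theorem (\ref{torelli})(2). By the recent
proofs of the SYZ conjecture ([EM], [OA1]) it is semi-ample. So $a(M)>0$ and
$\delta(M)\ge1$, and our formula becomes $r=\rho(M)-\delta(M)$. In other words, $r$ is
the rank of $\operatorname{Pic}(M)$ modulo the line bundles which have a non-zero
meromorphic section. This is an analogue of the Shioda-Tate formula.
\end{remark}

\section{Non-projective hyperk\"ahler manifolds with groups of maximal rank}

In this section we prove Theorem (\ref{smooth})(2). We use the following
consequence of the description of the K\"ahler cone by MBM classes and of the
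boundedness of their squares.

\begin{theorem}\label{mbm} {\rm ([AV1], [AV2])}
For each deformation class of hyperk\"ahler manifolds with $b_2\ge5$ there is a
constant $C$ with the following property. If a member $M$ has no integral
$(1,1)$-class $z$ with $-C\le(z,z)<0$, then its K\"ahler cone is $\mathcal C$.
\end{theorem}

Let $\Lambda$ be the BF-lattice of the class. By Meyer's theorem it has a primitive
isotropic vector $v$. The lattice $\overline\Lambda:=v^\perp/\Z v$ has signature
$(2,b_2-4)$.

\begin{lemma}
For $0\le k\le b_2-4$ there is a negative definite subspace
$\overline N\subset\overline\Lambda_\Q$ of dimension $k$ which contains no non-zero
$z\in\overline\Lambda$ with $(z,z)\ge-C$.
\end{lemma}

\begin{proof}
A very general negative definite $k$-plane $W_0\subset\overline\Lambda_\R$ contains no
non-zero lattice vector. Let $W$ run over a small compact neighbourhood of $W_0$ in
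the Grassmannian. The union of the sets $\{z\in W\mid(z,z)\ge-C\}$ is compact, so it
contains only finitely many lattice vectors. A rational $k$-plane close enough to
$W_0$ contains none of them except $0$.
\end{proof}

Take $k=\rho-1$, and let $N\subset v^\perp\otimes\Q$ be the inverse image of
$\overline N$. It is parabolic of dimension $\rho$. The space $N^\perp/\Q v$ has
signature $(2,b_2-3-\rho)$. So the positive $2$-planes form a non-empty open subset
of the Grassmannian of $N^\perp_\R$. Choose one which lies in no proper rational
subspace of $N^\perp$.

By the surjectivity of the period map [Hu1], this plane is the period of a manifold
$M$ in the given class. Then $T(M)=N^\perp$ and $NS(M)=N$. By Theorem (\ref{mbm}) the
K\"ahler cone of $M$ is $\mathcal C$. By Theorem (\ref{torelli})(2), every
$t_a\in\Mon$ with $a\in\overline N$ is induced by an automorphism. These
transvections form a group of rank $\rho-1$. Together with Claim (\ref{parT}), this
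proves Theorem (\ref{smooth})(2). \qed

\section{Fibrewise bimeromorphic maps in algebraic dimension zero}

In this section we prove Theorem (\ref{azero})(1). The rational quotient of a
compact K\"ahler manifold has a model which is a projective morphism [CH]. So after
modifying $X$ and $R$ we may assume the following: $f:X\to R$ is a holomorphic map
of manifolds, $\mathcal E$ is a vector bundle on $R$, and
$\iota:X\dashrightarrow\PP(\mathcal E)$ is a meromorphic map over $R$ which is
bimeromorphic onto its image. Here $\PP$ denotes the space of lines.

We let $L$ act on the set $\Sigma$ of \emph{all} meromorphic maps
$X\dashrightarrow\PP(\mathcal E)$ over $R$. The argument is in the spirit of Fujiki's
results on almost homogeneous fibres [Fu2]. Finiteness statements like the next
lemma are familiar in algebraic dimension zero (cf.\ [DPS]).

Call two line bundles on $X$ \emph{equivalent} if there is a non-zero meromorphic
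homomorphism between them. Since $a(X)=0$, such a homomorphism is unique up to a
constant. For a line bundle $\mathcal L$, let $W(\mathcal L)$ be the vector space of
meromorphic homomorphisms $\mathcal L\dashrightarrow f^*\mathcal E$.

\begin{lemma}\label{finite}
Let $\mathcal L_1,\dots,\mathcal L_n$ be pairwise inequivalent, and let
$W_i\subset W(\mathcal L_i)$ be finite-dimensional subspaces. Then the evaluation
$\bigoplus W_i\otimes\mathcal L_i\dashrightarrow f^*\mathcal E$ is injective at a
general point. In particular $\sum\dim W(\mathcal L_i)\le\rank\mathcal E$.
\end{lemma}

\begin{proof}
Choose bases of the $W_i$. After twisting the $\mathcal L_i$ by polar divisors, their
members are holomorphic. If the assertion fails, take a minimal generically
dependent subfamily $w_k:\mathcal L_{i(k)}\to f^*\mathcal E$. The kernel of
$\bigoplus_k\mathcal L_{i(k)}\to f^*\mathcal E$ has rank one, and by minimality it maps
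non-trivially to each summand. So the $\mathcal L_{i(k)}$ are equivalent, and all the
indices $i(k)$ are equal. The kernel then gives a relation among the $w_k$ whose
coefficients are meromorphic functions. These are constant, which contradicts the
choice of a basis.
\end{proof}

Thus only finitely many equivalence classes have $W(\mathcal L)\ne0$. Let
$\mathcal L_1,\dots,\mathcal L_n$ represent them, and put $W_i:=W(\mathcal L_i)$. An
element of $\Sigma$ is the same as a saturated subsheaf of rank one of
$f^*\mathcal E$, and such a subsheaf is invertible. Therefore
$$\Sigma=\PP(W_1)\sqcup\dots\sqcup\PP(W_n).$$
Let $\mathbf G$ be the automorphism group of this union of projective spaces. It is
a linear algebraic group.

For $g\in L$ put $u_g(s):=s\circ g^{-1}$. Equivalence classes of line bundles and the
spaces $W(\mathcal L)$ are unchanged by modifications of $X$, and the pull-back of
homomorphisms is linear. So $u_g\in\mathbf G$. The homomorphism $g\mapsto u_g$ is
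injective, because $\iota\in\Sigma$.

\begin{claim}
The image of $L$ in $\mathbf G$ is Zariski closed.
\end{claim}

\begin{proof}
Let $Q\to R$ be the fibre product of the bundles $\PP(W_i^\vee\otimes\mathcal E)$. A
general point of a fibre $Q_t$ is a map $\Sigma\to\PP(\mathcal E_t)$ which is linear on
each component. The group $\mathbf G$ acts on $Q$ by $\phi\mapsto\phi\circ u^{-1}$,
algebraically on each fibre. Evaluation defines a meromorphic map
$$j:X\dashrightarrow Q,\qquad j(x)(s)=s(x).$$
Since $\iota$ factors through $j$, the map $j$ is bimeromorphic onto its image $X'$, a
closed analytic subset of $Q$. For $g\in L$ we have $u_g\circ j=j\circ g$, so $u_g$
preserves $X'$.

Conversely, suppose that $u\in\mathbf G$ preserves $X'$. It induces $g\in L$ with
$u\circ j=j\circ g$. This means that $u^{-1}(s)=s\circ g$ for all $s\in\Sigma$, that
is, $u=u_g$. So the image of $L$ is the stabilizer of $X'$. This is the intersection
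of the stabilizers of the projective algebraic sets $X'_t\subset Q_t$, $t\in R$, and
each of these stabilizers is Zariski closed.
\end{proof}

This proves Theorem (\ref{azero})(1), with the model $X'\to R$. \qed

\section{Automorphism group of the rational quotient}

In this section we prove the rest of Theorem (\ref{azero}). Let $Z$ be a good
minimal model of $R$. Since $a(Z)=0$, a power of its canonical sheaf is trivial. A
\emph{quasi-\'etale cover} is a finite surjective map of normal varieties which is
\'etale in codimension one. Such covers of $Z$ correspond to the subgroups of finite
index of $\pi_1(Z_{\reg})$. They are again terminal, with torsion canonical sheaf and
algebraic dimension zero. As in Section 2, using a pluricanonical form in place of
$\sigma^m$, their bimeromorphic automorphisms are isomorphisms in codimension one.

\begin{lemma}\label{lift}
Let $V'\to V\to Z$ be quasi-\'etale covers. The elements of $\Bir(V)$ which lift to
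$\Bir(V')$ form a subgroup of finite index.
\end{lemma}

\begin{proof}
The group $\pi_1(V_{\reg})$ is finitely generated, and it is unchanged when an
analytic subset of codimension at least $2$ is removed. So $\Bir(V)$ permutes the
finitely many conjugacy classes of subgroups of a given index. If $g$ fixes the
class of $V'$, it lifts over a Zariski open set. The lift is bimeromorphic, since the
closure of its graph is a component of the inverse image of the graph of $g$.
\end{proof}

\begin{theorem} {\rm [BGL, Theorem A]}
A compact K\"ahler variety with log terminal singularities and numerically trivial
canonical class has a quasi-\'etale cover which is a product of a torus, irreducible
Calabi-Yau varieties and irreducible symplectic varieties.
\end{theorem}

Here ``irreducible'' means that on each quasi-\'etale cover, the algebra of
holomorphic forms on the regular locus is generated by a volume form, respectively
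by a symplectic form. In our situation there is no Calabi-Yau factor of dimension
at least $3$, since its resolution would have $h^{2,0}=0$ and be projective. So the
cover of $Z$ is a product of a torus and of irreducible symplectic varieties of
algebraic dimension zero.

Let $Z'\to Z$ be the Galois closure of this cover, with group $F$. A subgroup of
finite index in a product of groups lies in the product of its projections, and it
contains a product of subgroups of finite index. So, replacing the factors by
quasi-\'etale covers, we get quasi-\'etale covers
$$P'\longrightarrow Z'\longrightarrow P=A\times Y_1\times\dots\times Y_k .$$
Here $A$ is a torus, the $Y_j$ are irreducible symplectic, and $P'$ is a product of
quasi-\'etale covers of $A$ and the $Y_j$. Moreover the maps from $Z'$ to $A$ and to
each $Y_j$ have irreducible general fibres. Let $\sigma_j$ be the symplectic form of
$Y_j$, and let $M_j$ be a $\Q$-factorial terminal model of $Y_j$. Theorem
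(\ref{main}) applies to $M_j$.

\begin{claim}\label{descend}
Every element of $\Bir(Z')$ descends to $P$, where it preserves the projection to $A$
and permutes the projections to the $Y_j$. The homomorphism $\Bir(Z')\to\Bir(P)$ has
finite kernel and image of finite index. The subgroup $\Aut(A)\times\prod\Bir(Y_j)$
has finite index in $\Bir(P)$.
\end{claim}

\begin{proof}
The regular loci of $P$ and $P'$ have the same holomorphic forms and vector fields.
Hence so does $Z'_{\reg}$. Its $1$-forms and vector fields are those of $A$. The
$2$-forms which vanish on contraction with every vector field are the forms
$\sum c_j\sigma_j$. Among the non-zero forms of this kind, those whose kernel is
maximal for inclusion are the multiples of a single $\sigma_j$.

An element $g\in\Bir(Z')$ is an isomorphism in codimension one, so it acts on all
these spaces. It therefore preserves the common kernel of the $1$-forms and permutes
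the kernels of the $\sigma_j$. The general leaves of these foliations are the fibres
of $Z'\to A$ and of $Z'\to Y_j$. So $g$ descends to $P$ as stated. The same argument
applied to $P$ gives the last assertion. The kernel consists of covering
transformations of $Z'\to P$, and the image has finite index by Lemma (\ref{lift}).
\end{proof}

\begin{proof}[Proof of Theorem (\ref{azero})(2)]
By Lemma (\ref{lift}), the normalizer of $F$ in $\Bir(Z')$ maps onto a subgroup of
finite index of $\Bir(Z)$, with kernel $F$. By Claim (\ref{descend}) and Lemma
(\ref{central}), we get
$$\Bir(R)=\Bir(Z)\approx C_A\times C_Y,$$
where $C_A\subset\Aut(A)$ and $C_Y\subset\prod\Bir(Y_j)$ consist of the elements
commuting with $F$. By Theorem (\ref{main}), $C_Y\approx\Z^r$ for some $r$.

Let $\mathfrak o\subset\operatorname{End}(A)$ be the ring of endomorphisms commuting
with the linear parts of the elements of $F$. Let $B$ be the identity component of
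the subgroup of $A$ fixed by these linear parts. The group $H^1(F,A)$ is killed by
$|F|$, and $A$ is divisible. So we can choose the origin of $A$ in such a way that the
translation parts of $F$ are $|F|$-torsion points. Then $C_A$ contains the
translations by $B$ and the units of $\mathfrak o$ congruent to $1$ modulo $|F|$. These
generate a subgroup which has finite index both in $C_A$ and in
$B\rtimes\mathfrak o^\times$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{azero})(3) and (4)]
If $\dim A>0$, the base change of $X\dashrightarrow R$ by $Z'\dashrightarrow R$ gives an
irregular cover of $X$. So $A$ is a point, and $\Bir(R)\approx C_Y$.

Number the factors so that $Y_1,\dots,Y_h$ represent the orbits of $F$, and let $F_i$
be the stabilizer of $Y_i$. An element of $C_Y$ is determined by its first $h$
components, and $C_Y\simeq\prod_{i\le h}C_i$, where $C_i$ is the centralizer of the
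image of $F_i$ in $\Bir(M_i)$. Since $\Bir(X)/L$ embeds in $\Bir(R)$, it is almost
abelian of rank at most $\sum_{i\le h}\rank\Bir(M_i)$.

A morphism of Hodge structures of weight two maps $T$ into $T$, and its restriction to
$T$ is determined by its effect on $H^{2,0}$. So $T$, computed on a resolution, is a
bimeromorphic invariant and is functorial for dominant maps. The holomorphic
$2$-forms of $X$ come from $R$, because the general fibre is rationally connected.
Those of $Z'$ come from $P$. Using the trace for $Z'\to Z$, we obtain
$$T(X)\simeq T(Z)\simeq T(Z')^F\simeq\Big(\bigoplus_{j\le k}T(M_j)\Big)^F
\simeq\bigoplus_{i\le h}T(M_i)^{F_i}.$$
The finite group $F_i$ acts trivially on $T(M_i)$, by Lemma (\ref{ellbound}) in the
elliptic case and by Claim (\ref{parT}) in the parabolic case. So
$T(X)\simeq\bigoplus_{i\le h}T(M_i)$ and $h=h^{2,0}(X)$. This proves (3).

If $M_i$ is parabolic, then $T(M_i)$ contains the $(1,1)$-class $v$. So under the
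hypothesis of (4) every $M_i$ is elliptic, and $\rank\Bir(M_i)\le1$. The image of $F_i$
lies in the finite normal subgroup $\operatorname{Ker}\chi$ of $\Bir(M_i)$. Hence $C_i$
has finite index in $\Bir(M_i)$, and $\Bir(R)$ has rank $\sum_{i\le h}\rank\Bir(M_i)$.
Since $2h\le\sum_{i\le h}\dim M_i\le\dim X$, this proves (4) apart from its last
sentence, which is the next example.
\end{proof}

\begin{example}
Let $S$ be a K3 surface with $\operatorname{Pic}(S)=0$ and with an automorphism of
infinite order [Mc]. For $n=2k$ put $X=S^k$, and for $n=2k+1$ put
$X=\PP(T_S)\times S^{k-1}$, where $T_S$ is the tangent bundle. We have
$H^0(S,\operatorname{Sym}^l\Omega^1_S)=0$ for $l>0$ [Ko]. So $X$ contains no divisor,
and $a(X)=0$. As $X$ is also simply connected, every generically finite map onto $X$
is bimeromorphic, and there is no irregular cover. Finally $R=S^k$, the space
$T(X)=H^2(S,\Q)^{\oplus k}$ has no non-zero $(1,1)$-class, and $\Bir(X)/L$ contains
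$\Z^k$.
\end{example}

\begin{example}\label{needed}
With $S$ as above, every line bundle on $\PP(T_S\oplus\mathcal O_S)$ has $h^0\le1$. So
this manifold has algebraic dimension zero, while its group $L$ contains
$\C^\times$.

If $A$ is a non-zero torus with $a(A)=0$, a resolution $X$ of $(A\times A)/\pm1$ has
$a(X)=0$ and no holomorphic $1$-form. It is not uniruled, and $\Bir(X)$ contains
$\mathrm{PGL}_2(\Z)$. So in Theorem (\ref{azero})(3) it is not enough to assume that $X$
itself has no $1$-form.
\end{example}

\section{Groups up to finite factors (Appendix)}

By [Og, Section 9], the groups $\approx\Z^r$ are exactly the almost abelian groups of
rank $r$ in the sense used there, and $r$ is well defined. Their subgroups and
quotients are almost abelian of rank at most $r$. In Section 8 we also used the
following fact.

\begin{lemma}\label{central}
Let $u:G\to G'$ be a homomorphism with finite kernel and image of finite index, and
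let $F\subset G$ be a finite subgroup. Let $N$ be the normalizer of $F$ in $G$, and let
$C$ be the centralizer of $u(F)$ in $G'$. Then $N\approx C$.
\end{lemma}

\begin{proof}
The group $\tilde F:=u^{-1}(u(F))$ is finite, so its centralizer in $G$ has finite index
in its normalizer. Both $N$ and $u^{-1}(C)$ lie between these two groups. The map
$u^{-1}(C)\to C$ has finite kernel and image of finite index.
\end{proof}

\end{document}
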